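\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\overline{T}{}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\df}{def}
\numberwithin{equation}{section}

\begin{document}
\title[Toric Varieties and McKay Flows]{The Toric Varieties which Arise from the Transportation Problem on the McKay Quiver}
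\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset\GL(n,\C)$ be finite and abelian, and let $Y_\zeta$ be the coherent component of the moduli space of representations of its McKay quiver. The normalisation of $Y_\zeta$ is the toric variety of Sardo Infirri's transportation polyhedron $C_\zeta$.

For $n\ge4$, the toric varieties which occur as open subsets of some $Y_\zeta$ are determined completely. Every monomial blow-up of an $n$-dimensional affine toric variety occurs, whether normal or not. One can take $\zeta$ generic and $\Gamma$ a cyclic subgroup of $\SL(n)$ with an isolated fixed point.

For $n=3$, the variety $Y_\zeta$ is shown to be normal for every $\Gamma$ and every generic $\zeta$, so that it is exactly the toric variety of $C_\zeta$. Every cyclic quotient surface singularity occurs along a curve, which disproves two conjectures of Sardo Infirri, but the point $\frac1N(1,1,1)$ does not occur for large $N$. The example $\frac1{48}(1,5,13)$ shows that normality can fail for special $\zeta$.
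\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the class of toric varieties obtained as moduli of representations of the McKay quiver of a finite abelian group $\Gamma\subset\GL(n)$. Toric varieties are not assumed to be normal.

\subsection{Background}

Sardo Infirri~\cite{SI} associated to a weighting $\zeta$ of the vertices of the quiver a moduli space $X_\zeta$ and a polyhedron $C_\zeta\subset\R^n$, the projection of the solution set of a transportation problem. His main theorem identifies $X_\zeta$ with the normal toric variety $\T^{\Pi,C_\zeta}$ of this polyhedron. He conjectured that its singularities are isolated~\cite[Conj.~2]{SI}, and that for generic $\zeta$ those of $X_\zeta$ are cut out by homogeneous quadrics~\cite{SI2}.

Craw, Maclagan and Thomas~\cite{CMT1,CMT2} showed that the theorem needs correcting. The scheme $X_\zeta$ can be reducible, and $\T^{\Pi,C_\zeta}$ is the normalisation of one component $Y_\zeta$, called the \emph{coherent component}. They also found a subgroup of $\GL(6)$ for which $Y_\zeta$ is not normal. This leaves two questions. When is $Y_\zeta$ equal to $\T^{\Pi,C_\zeta}$? And which toric varieties does the construction produce?

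For $\Gamma\subset\SL(3)$ and generic $\zeta$, the moduli space is a crepant resolution~\cite{Nak,BKR,CI}. For other subgroups of $\GL(3)$, the closest earlier results concern special groups and special parameters. K\c{e}dzierski~\cite{Ked} and Kaijima~\cite{Kai} proved that Nakamura's Hilbert scheme of orbits, which is $Y_\zeta$ for one chamber, is normal with at worst nodes when $\C^3/\Gamma$ is terminal, respectively canonical. Jung~\cite{Jung} identified $Y_\zeta$ with the economic resolution of a terminal quotient for another chamber.

\subsection{Main Results}

\subsubsection{Dimension four and higher}
Let $S$ be a finitely generated semigroup (with $0$) which generates a lattice $M$, and let $E\subset M$ be finite and non-empty. The \emph{monomial blow-up} $\Bl(S,E)$ is the blow-up of $\Spec\C[S]$ along the fractional ideal generated by $E$. Its charts are
$$\Spec\C[S+\N(E-s)],\qquad s\in E.$$
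Every affine toric variety is of this form. So is the toric variety of any rational polyhedron with full-dimensional recession cone.

\begin{thmA}[cf.\ Theorem~\ref{thm:univ}]
Let $Z$ be a monomial blow-up of dimension $n\ge4$. For every sufficiently large $q\equiv1\pmod n$, the group
$$\Gamma=\tfrac1r(1,q,\dots,q^{n-1})\subset\SL(n),\qquad r=1+q+\dots+q^{n-1},$$
has a generic parameter $\zeta$ such that $Z$ is an open toric subvariety of $Y_\zeta$.
\end{thmA}

Each $Y_\zeta$ is itself a monomial blow-up of $\C^n/\Gamma$. So for $n\ge4$ the open toric subvarieties of the $Y_\zeta$ are \emph{exactly} the open toric subvarieties of monomial blow-ups. In particular every toric singularity of dimension $n$ appears, with no increase of dimension. This is a toric form of Vakil's ``Murphy's law''~\cite{Vak}. The groups act freely outside the origin, as is assumed in~\cite{SI}.

\subsubsection{The range of validity of the toric description}

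\begin{thmB}[cf.\ Theorems~\ref{thm:normal}, \ref{thm:univ} and Section~\ref{sec:ex}]
The isomorphism $Y_\zeta\cong\T^{\Pi,C_\zeta}$ holds for all finite abelian $\Gamma\subset\GL(n)$ and all generic $\zeta$ if and only if $n\le3$. It holds for all such $\Gamma$ and all $\zeta$ if and only if $n\le2$.
\end{thmB}

\subsubsection{Singularities in dimension three}

\begin{thmC}[cf.\ Theorems~\ref{thm:curves} and~\ref{thm:excl}]
Let $n=3$, and consider generic parameters only.
\begin{enumerate}
\item For every cyclic quotient surface singularity $U$, some $Y_\zeta$ contains $U\times\C^*$ as an open subset. The group can be taken to be cyclic and to act freely outside the origin.
\item For sufficiently large $N$, no $Y_\zeta$ has a toric chart of type $\frac1N(1,1,1)$.
\end{enumerate}
\end{thmC}

Together with Theorem~B, part (1) classifies the singularities along one-dimensional orbits. Both of the conjectures recalled above fail in every dimension $n\ge3$ (Corollary~\ref{cor:conj}). Part (2) shows that the bound $n\ge4$ in Theorem~A is sharp even for normal affine $Z$. A full list of the singularities at the torus-fixed points in dimension three is not obtained here.

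\subsection{Methods and Outline}

A chart of $Y_\zeta$ corresponds to a periodic tiling of $\Z^n$ by a connected tile, as with Nakamura's $G$-graphs~\cite{Nak} and Jung's $G$-bricks~\cite{Jung}. All the proofs study the shadow of the tile under projection along $(1,\dots,1)$. For $n=3$ the shadow lies in a plane, where paths are forced to cross. For $n\ge4$ they can avoid one another, and the tile can be made to touch any prescribed translates.

Sections~\ref{sec:not} and~\ref{sec:charts} fix the notation and describe the charts. Section~\ref{sec:normal} proves normality, using a variant of the classical chord theorem of L\'evy and Hopf~\cite{Hopf}. Section~\ref{sec:pres} states a theorem on tilings and deduces Theorems~A and~C(1). The tiling theorem is proved in Section~\ref{sec:proof}, and Theorem~C(2) in Section~\ref{sec:excl}. The paper ends with an example.

\section{Summary of Notation}\label{sec:not}

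\begin{description}
\item[$\Gamma$, $\Pi$] A finite diagonal subgroup of $\GL(n)$, and the lattice $\Pi\subset\Z^n$ of exponents of invariant Laurent monomials.
\item[$e_i$, $\one$, $\le$] The standard basis of $\Z^n$, its sum, and the coordinatewise order.
\item[Grid] The quiver with vertices $\Z^n$ and arrows $x\to x+e_i$. Connectedness always disregards orientation.
\item[$\cQ$] The McKay quiver $(\cQ_0,\cQ_1)$, which is the quotient of the grid by $\Pi$. (In~\cite{SI} the vertices are labelled with the opposite sign.)
\item[$\partial f$] Inflow minus outflow of a flow $f\in\R^{\cQ_1}$. A \emph{circulation} is a flow with $\partial f=0$.
\item[$\pi f$] The \emph{type} of $f$. The map $\pi\colon\R^{\cQ_1}\to\R^n$ is linear and sends an arrow $v\to v+e_i$ to $e_i$.
\item[$\zeta$] An element of $\Z^{\cQ_0}$ with sum zero. It is \emph{generic} if its sum over every proper non-empty set of vertices is non-zero. Every open GIT chamber contains such a parameter.
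\item[$F_\zeta$, $C_\zeta$] The polyhedra $\{f\ge0:\partial f=\zeta\}$ and $\pi F_\zeta$.
\item[$\Gamma_{k,q}$] The group $\frac1r(1,q,\dots,q^{n-1})$, where $r=k(1+q+\dots+q^{n-1})$ and $q\equiv1\pmod{kn}$. It acts freely outside the origin because $q$ is prime to $r$. It lies in $\SL(n)$ if $k=1$.
\end{description}

\section{Trees and Charts}\label{sec:charts}

The following is taken from~\cite[Thm.~1.1]{CMT1}. The variety $Y_\zeta$ is $\Proj$ of the graded semigroup algebra whose degree $j$ part has as a basis the types of the integral flows in $F_{j\zeta}$. It is projective and birational over $\C^n/\Gamma$, and for generic $\zeta$ it is an irreducible component of $X_\zeta$. On passing to a Veronese subalgebra generated in degree one, one sees that $Y_\zeta$ is a monomial blow-up.

For a set of arrows $T\subset\cQ_1$, put
$$S(T):=\{\pi c: c\in\Z^{\cQ_1},\ \partial c=0,\ c\ge0\text{ outside }T\}$$
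and $U(T):=\Spec\C[S(T)]$. The semigroup $S(T)\subset\Pi$ contains $\Pi\cap\N^n$, so it generates $\Pi$.

\begin{lemma}\label{lem:cover}
As $T$ runs over the supports of rational flows in $F_\zeta$, the $U(T)$ form an open cover of $Y_\zeta$. Their normalisations form the corresponding cover of $\T^{\Pi,C_\zeta}$. If $\zeta$ is generic, it suffices to use those $T$ which are spanning trees.
\end{lemma}
\begin{proof}
Let $f\in F_{j\zeta}$ be integral with support $T$, where $j\ge1$. Inverting its monomial gives the semigroup of types of the differences $f'-lf$, with $f'\in F_{lj\zeta}$ integral. These differences are exactly the integral circulations which are non-negative outside $T$. Their types span the tangent cone of $C_\zeta$ at $\pi f/j$. This proves the first two statements.

The set $T$ contains the support $T'$ of an extreme point of $F_\zeta$, and $U(T)\subset U(T')$. The graph $(\cQ_0,T')$ has no cycles, and $\zeta$ sums to zero on each of its components. It is therefore a spanning tree if $\zeta$ is generic.
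\end{proof}

A \emph{height function} for a spanning tree $T$ is a map $h\colon\Z^n\to\Pi$ which satisfies $h(x+m)=h(x)+m$ for $m\in\Pi$, and takes equal values at the two ends of each arrow above $T$. To obtain one, lift $T$ to a tree in the grid with vertex set $B$, and put $h=m$ on $B+m$. The vectors $h(x+e_i)-h(x)$ are called the \emph{jumps} of $h$.

\begin{lemma}[cf.\ {\cite[\S2]{Jung}}]\label{lem:jumps}
The jumps of $h$ generate $S(T)$.
\end{lemma}
\begin{proof}
The jump along an arrow depends only on its image in $\cQ$, and the signed sum of the jumps around a cycle of $\cQ$ is the type of that cycle. So the jump along $a\notin T$ is the type of the cycle in $T\cup\{a\}$ oriented by $a$. An integral circulation is non-negative outside $T$ exactly when it is a sum of these cycles.
\end{proof}

\section{Closed Walks in Dimension Three}\label{sec:normal}

A \emph{$T$-walk} is a walk in $\cQ$ which may follow any arrow forwards, but only arrows of $T$ backwards. Its type is the displacement of a lift to the grid. By Euler's theorem on circuits, an integral circulation which is non-negative outside $T$ is a sum of closed $T$-walks, one for each component of its support.

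\begin{lemma}[Division of Walks]\label{lem:div}
Let $n\le3$, $m\in\Pi$ and $l\ge1$. If there is a closed $T$-walk of type $lm$, then there is one of type $m$.
\end{lemma}
\begin{proof}
One may assume $n=3$. Indeed, one can add coordinates on which $\Gamma$ acts trivially, and a $T$-walk of type $(m,0)$ cannot use the new arrows. Argue by induction on $l$, and let $l\ge2$.

Let $p\colon\R^3\to\R^3/\R\one$ be the projection and put $v=p(m)$. If $v=0$, then $m=j\one$. For $j\ge0$ a directed walk will do. For $j<0$, append to the given walk a directed walk of type $(l-1)|j|\one$.

Suppose $v\ne0$. Lift the walk to a periodic path $(x_i)_{i\in\Z}$ in the grid, with $x_{i+N}=x_i+lm$. Let $\xi\neq0$ be a linear form on the plane with $\xi(v)=0$. Shift the index so that $\xi(p(x_i))$ is largest at $i=0$. The points $p(x_i-x_0)$ define a polygonal path $\gamma\colon[0,N]\to\{\xi\le0\}$ from $0$ to $lv$. Consider
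$$\Phi(s,s')=\gamma(s')-\gamma(s)-v,\qquad 0\le s\le s'\le N.$$
On the side $s=0$ of this triangle, $\Phi$ runs from $-v$ to $(l-1)v$ inside $\{\xi\le0\}$. On the side $s'=N$ it returns to $-v$ inside $\{\xi\ge0\}$. On the diagonal it is constant. So $\Phi$ either vanishes on the boundary or winds once around $0$ along it. In both cases $\gamma(b)=\gamma(a)+v$ for some $a<b$.

The grid projects to the triangular lattice, which is a plane graph invariant under $v$. If $a$ is not an integer, the edges containing $\gamma(a)$ and $\gamma(b)$ therefore differ by $v$, and one can move both points to corresponding ends. So $a<b$ may be taken to be integers. Then
$$x_b-x_a=m+j\one\quad\text{for some }j\in\Z.$$
If $j\le0$, follow the path from $x_a$ to $x_b$ and append a directed path of type $-j\one$. This is a closed $T$-walk of type $m$. If $j>0$, follow the path from $x_b$ to $x_{a+N}$ and append a directed path of type $j\one$. This is a closed $T$-walk of type $(l-1)m$, and induction applies.
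\end{proof}

\begin{thm}\label{thm:normal}
If $n=3$ and $\zeta$ is generic, or if $n\le2$, then $Y_\zeta\cong\T^{\Pi,C_\zeta}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:cover}, it suffices to show that $0\neq m\in\Pi$ and $lm\in S(T)$ imply $m\in S(T)$. Write a circulation of type $lm$ as a sum of disjoint closed $T$-walks.

If $T$ is a spanning tree, these can be joined into a single closed $T$-walk by going back and forth along $T$. Lemma~\ref{lem:div} then applies.

If $n=2$ and $T$ is arbitrary, the walks are disjoint closed curves in the torus $\R^2/\Pi$, so their types are parallel. One of them is then a positive multiple of the primitive vector $m_0\in\Pi$ on the ray of $m$. Hence $m_0\in S(T)$ by Lemma~\ref{lem:div}. For $n=1$ the types are parallel in any case.
\end{proof}

\section{Prescribing the Charts}\label{sec:pres}

\subsection{Statement of the Tiling Theorem}

Let $M$ be a lattice of rank $n\ge2$. Let $d\in M_\R$ have coordinates which are linearly independent over $\Q$, and let $w$ be a linear form with $w(d)=1$. Fix a norm on $H:=\ker w$, and write $\bar x:=x-w(x)d$ for the projection to $H$. This projection is injective on $M$, and by Kronecker's theorem the image of $M$ is dense.

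\begin{dfn}
A \emph{pattern} consists of the following data.
\begin{itemize}
\item A set $\Omega$ on which $M$ acts freely with finitely many orbits, and an injective map $w\colon\Omega\to\R$ with $w(\omega+m)=w(\omega)+w(m)$.
\item For each $\omega\in\Omega$, a connected finite union of segments $D_\omega\subset H$, with $D_{\omega+m}=D_\omega+\bar m$.
\item A finite union $A$ of $M$-orbits of pairs $(\omega,\omega')$, each of which satisfies $w(\omega)<w(\omega')$ and $D_\omega\cap D_{\omega'}\ne\emptyset$.
\end{itemize}
The graph with vertices $\Omega$ and edges $A$ is denoted $\cG$.
\end{dfn}

\begin{thm}[Tilings]\label{thm:tile}
Given a pattern and $\delta>0$, there is $k\ge1$ with the following property. For all large $q\equiv1\pmod{kn}$, one can identify $M$ with the lattice $\Pi$ of $\Gamma_{k,q}$, and partition $\Z^n$ into non-empty finite connected sets $B_\omega$ with $B_{\omega+m}=B_\omega+m$, so that:
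\begin{enumerate}
\item[(a)] if $(\omega,\omega')\in A$, then $x\le y$ for some $x\in B_\omega$ and $y\in B_{\omega'}$;
\item[(b)] if an arrow goes from $B_\omega$ to $B_{\omega'}$ and $\omega\ne\omega'$, then $w(\omega)<w(\omega')$ and $\dist(D_\omega,D_{\omega'})<\delta$.
\end{enumerate}
If $n\ge4$, one can take $k=1$, and one can take $x\to y$ in \textup{(a)} to be an arrow.
\end{thm}

The proof is postponed to Section~\ref{sec:proof}.

\subsection{Application to Dimension Four and Higher}

The hypothesis $n\ge4$ enters only through general position, in the following form.

\begin{lemma}\label{lem:gp}
Let a lattice act freely on a graph with finite quotient, and faithfully by translations on a real vector space $H$ of dimension at least $3$. Then any equivariant piecewise linear map from the graph to $H$ can be uniformly approximated by injective ones.
\end{lemma}
\begin{proof}
Subdivide so that the map is linear on edges and the quotient graph is simplicial. Then move one vertex in each orbit to a generic nearby point. Edges with a common end meet only there. Two edges in the same orbit become parallel and disjoint. Any other two edges have at most one pair of ends in a common orbit, so their four ends become affinely independent. Only countably many proper algebraic conditions have to be avoided.
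\end{proof}

\begin{thm}\label{thm:univ}
Let $Z=\Bl(S,E)$ have dimension $n\ge4$. For all large $q\equiv1\pmod n$, the group $\Gamma_{1,q}$ has a generic parameter $\zeta$ such that $Z$ is an open toric subvariety of $Y_\zeta$.
\end{thm}
\begin{proof}
\emph{Reductions.} Let $S_0\subset S$ be generated by a basis of the group of units of $S$ and by the remaining, non-invertible, generators of $S$. Then $S_0$ has no non-zero units, and $\Bl(S,E)$ is open in $\Bl(S_0,E)$. So one may assume that the cone $C$ spanned by $S$ is strictly convex. After translating $E$, one may also assume $E\subset S$.

\emph{The pattern.} Choose $d$ in the interior of $C$, and choose $w$ positive on $C\setminus0$ and injective on $M$. Put
$$\Omega=M\times\{0,1\},\qquad w(m,\alpha)=w(m)+\alpha c,$$
where $c>0$ and $c\notin w(M)$. Let $A$ consist of the pairs $((m,0),(m+s,0))$, for $s$ in a finite set of non-zero generators of $S$, and the pairs $((m,0),(m+s,1))$, for $s\in E$. By Lemma~\ref{lem:gp} there is an injective equivariant piecewise linear map $\cG\to H$. Let $D_\omega$ be the image of the union of the closed half-edges at $\omega$. Two different sets $D_\omega$ and $D_{\omega'}$ meet exactly when $\omega$ and $\omega'$ are adjacent.

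Consider the following condition on $\omega=(m,\alpha)$ and $\omega'=(m',\alpha')$:
\begin{equation}\label{eq:good}
m'-m\in E+S\ \text{ if }(\alpha,\alpha')=(0,1),\qquad m'-m\in S\ \text{ otherwise.}
\end{equation}
Call the pair \emph{bad} if $w(\omega)<w(\omega')$ and \eqref{eq:good} fails. A bad pair is not adjacent, so $\dist(D_\omega,D_{\omega'})>0$.

Only finitely many orbits of bad pairs have $\dist(D_\omega,D_{\omega'})\le1$. Indeed, for these $m'-m$ lies within a bounded distance of the ray $\R_+d$. The set $E+S\subset S$ contains all the lattice points of some translate of $C$, since the normalisation of $\C[S]$ has non-zero conductor. As $d$ is interior to $C$, this leaves finitely many possibilities for $m'-m$.

Hence there is $\delta>0$ with $\dist(D_\omega,D_{\omega'})\ge\delta$ for all bad pairs. Apply Theorem~\ref{thm:tile}. Then \eqref{eq:good} holds whenever an arrow goes from $B_\omega$ to $B_{\omega'}$, and every pair in $A$ comes from an arrow.

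\emph{The charts.} Spanning trees of $B_{(0,0)}$ and $B_{(0,1)}$ project to a forest $T\subset\cQ$ with two components, which together contain all the vertices. For $s\in E$, let $a_s$ be the image of an arrow from $B_{(0,0)}$ to $B_{(s,1)}$. Then $T_s=T\cup\{a_s\}$ is a spanning tree. It has the height function which equals $m-\alpha s$ on $B_{(m,\alpha)}$. By \eqref{eq:good} the jumps lie in $S+\N(E-s)$. They include $E-s$ and the generators of $S$. So Lemma~\ref{lem:jumps} gives
$$S(T_s)=S+\N(E-s).$$

\emph{The parameter.} Let $f$ be a flow supported on $T$ whose values are distinct powers of $2$, all at least $2$. Choose a vertex $v_\alpha$ in the image of $B_{(0,\alpha)}$. Let $\zeta$ be obtained from $\partial f$ by adding $1$ at $v_1$ and subtracting $1$ at $v_0$.

This $\zeta$ is generic. If an arrow of $T$ enters or leaves a set of vertices, then $\partial f$ sums to a non-zero even number on that set, so $\zeta$ has non-zero sum. The only other proper non-empty sets are the two components, where $\zeta$ sums to $\pm1$.

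Adding to $f$ a unit flow along the path in $T_s$ from $v_0$ to $v_1$ gives an element of $F_\zeta$ with support $T_s$. By Lemma~\ref{lem:cover}, all the $U(T_s)$ are open in the same $Y_\zeta$. Their union and $Z$ are separated toric varieties with the same torus and the same affine charts, so they are isomorphic.
\end{proof}

\subsection{Application to Dimension Three}

\begin{thm}\label{thm:curves}
Let $S'$ be the semigroup of lattice points in a strictly convex two-dimensional rational cone. Then some group $\Gamma_{k,q}\subset\GL(3)$ has a generic parameter $\zeta$ such that $\C^*\times\Spec\C[S']$ is open in $Y_\zeta$.
\end{thm}
\begin{proof}
Let $M'$ be the lattice of $S'$, and put $M=\Z a\oplus M'$. Write $S'=\{f\in M':\rho_1(f),\rho_2(f)\ge0\}$, where the real linear forms $\rho_i$ vanish on $a$. Choose $d$ and scale the $\rho_i$ so that $\rho_1(d)=\rho_2(d)=1$. Put $\xi=\rho_1-\rho_2$. Let $u$ be a form with $u(a)=1$ and $u(d)=0$. After adding a generic multiple of $\xi$, it is injective on $M$. Use $(u,\xi)$ as coordinates on the plane $M_\R/\R d$, which is identified with $H$ whatever the choice of $w$.

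The set $P=\{f\in M':\rho_1(f)>0>\rho_2(f)\}$ is closed under addition, and $P\cup-P$ is the complement of $S'\cup-S'$ in $M'$. The form $\xi$ is positive on $P$, and only finitely many elements of $P$ have $\xi$ below any given bound. Let $\|\cdot\|$ denote the distance to $\Z$, and define
$$\varphi(x)=\max\Bigl(0,\ \max_{f\in P\cup\{0\}}\bigl(K-\tfrac12\xi(f)-R\,\|x+u(f)\|\bigr)\Bigr).$$
Here $K$ exceeds $|\xi(s)|$ for all minimal generators $s$ of $S'$, and $R$ is large. Only finitely many terms matter, so $\varphi$ is piecewise linear, with period $1$. Comparing the terms for $f$ and $f+g$ gives
\begin{equation}\label{eq:phi}
\varphi(x+u(g))-\varphi(x)\le\tfrac12\xi(g)<\xi(g)\qquad(g\in P,\ x\in\R).
\end{equation}

Let $D$ be the graph of $\varphi$ over $[0,2]$. Put $\Omega=M$ and $D_m=D+\bar m$. Clearly $D$ meets $D_a$. Let $s$ be a minimal generator of $S'$. Since $\pm s\notin P\cup\{0\}$, one has $\varphi(\pm u(s))=0$ for large $R$, whereas $\varphi(0)=K$. So $\varphi(x+u(s))-\varphi(x)$ takes both values $\pm K$, and hence takes the value $\xi(s)$ at some $x\in[0,1)$. Thus $D$ meets $D_{\tilde s}$, where $\tilde s\in s+\Z a$ is the element with $0\le u(\tilde s)<1$.

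If $m\in\pm P+\Z a$, then $D_m$ misses $D$ by \eqref{eq:phi}. Only finitely many such $m$ have $\dist(D,D_m)\le1$. Hence there is $\delta>0$ such that
$$\dist(D,D_m)<\delta\quad\Longrightarrow\quad m\in\pm S'+\Z a.$$
Now take $w=\frac12(\rho_1+\rho_2)+\eta u$ with $\eta>0$ small and generic. It is injective on $M$, and positive on $a$ and on the $\tilde s$. The form $u$ is bounded on the $m$ with $\dist(D,D_m)<\delta$, so those among them with $w(m)>0$ lie in $S'+\Z a$.

Apply Theorem~\ref{thm:tile}, with $A$ the union of the orbits of $(0,a)$ and of the $(0,\tilde s)$. A spanning tree of $B_0$ projects to a spanning tree $T$ of $\cQ$, with height function equal to $m$ on $B_m$. By Lemma~\ref{lem:jumps}, $S(T)$ contains $a$ and the $\tilde s$, and is contained in $S'+\Z a$. So inverting the monomial $a$ on $U(T)$ gives $\C^*\times\Spec\C[S']$. Finally, take $\zeta=\partial f$, where $f$ is supported on $T$ and its values are distinct powers of $2$.
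\end{proof}

\subsection{A Corollary}

\begin{cor}\label{cor:conj}
For every $n\ge3$ there are a cyclic group $\Gamma\subset\GL(n)$, acting freely outside the origin, and a generic $\zeta$ with the following two properties. The variety $\T^{\Pi,C_\zeta}$ has non-isolated singularities. The scheme $X_\zeta$ has a point at which it is not analytically isomorphic to the vertex of a cone, quadratic or otherwise.
\end{cor}
\begin{proof}
By Theorems~\ref{thm:univ} and~\ref{thm:curves}, one can arrange that $Y_\zeta$ contains $\{xy=z^3\}\times(\C^*)^{n-2}$ as an open subset. Its germ at a singular point is irreducible, and is a component of the germ of $X_\zeta$. The components of a cone are cones, and a cone is isomorphic to its tangent cone. But here the tangent cone is $\{xy=0\}$, which is reducible.
\end{proof}

\section{Proof of the Tiling Theorem}\label{sec:proof}

A small $\epsilon>0$ is chosen first, then $k$, and finally $q$. The constants in $O(\epsilon)$ depend only on $n$. Those in $O(1/q)$ may depend on everything chosen before $q$.

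\subsection{A Rational Direction}

A dense subgroup of $H$ is generated by its elements in any neighbourhood of $0$. So $M$ contains $n$ independent vectors $m$ with $|\bar m|\le\epsilon/n$. The closed parallelepiped which they span contains a basis of $M$. After a change of sign, write this basis as $t,f_1,\dots,f_{n-1}$, with
$$|\bar t|,\ |\bar f_j|\le\epsilon,\qquad |w(f_j)|\le w(t).$$
Put $f_n=-(f_1+\dots+f_{n-1})$. Since no non-zero lattice vector has $\bar m=0$, one has $w(t)\to\infty$ as $\epsilon\to0$. Fix in advance a set $\Omega_0$ of orbit representatives. One may then assume $w(t)>|w(\omega)-w(\omega')|$ for all pairs in $A$ and in $\Omega_0\times\Omega_0$.

Let $p\colon M_\R\to H$ be the projection along $t$. Since $p(x)=\bar x-\frac{w(x)}{w(t)}\bar t$, one has $p(f_j)=O(\epsilon)$. Put $D^*_{\omega+m}=D_\omega+p(m)$ for $\omega\in\Omega_0$ and $m\in M$. The same formula shows that
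\begin{equation}\label{eq:dist}
\dist(D^*_\omega,D^*_{\omega'})=\dist(D_\omega,D_{\omega'})+O(\epsilon)\quad\text{if }|w(\omega)-w(\omega')|\le w(t).
\end{equation}
Enlarge the $D^*_\omega$ equivariantly by segments of length $O(\epsilon)$, so that $D^*_\omega$ meets $D^*_{\omega'}$ for $(\omega,\omega')\in A$. This preserves \eqref{eq:dist}.

\subsection{The Grid}

With indices taken modulo $n$, define vectors in $M_\R$ by
$$e_j=\frac{t}{kn}+\frac1{q^n-1}\sum_{i=0}^{n-1}q^{\,n-1-i}f_{j+i}.$$
Then
$$k(e_1+\dots+e_n)=t,\qquad g_j:=qe_j-e_{j+1}=f_j+\frac{q-1}{kn}\,t.$$
As $kn$ divides $q-1$, the vectors $t,g_1,\dots,g_n$ generate $M$. So the $e_j$ are a basis of a lattice containing $M$. This lattice is identified with $\Z^n$, and ``coordinates'' will refer to this basis.

In $\Z^n/M$ one has $e_j=q^{j-1}e_1$. The remaining relations are $(q^n-1)e_1=0$ and $re_1=0$, where $r=k(1+q+\dots+q^{n-1})$. The first follows from the second, because $k$ divides $q-1$. Thus $M$ is the lattice $\Pi$ of $\Gamma_{k,q}$.

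For large $q$ one has
\begin{equation}\label{eq:ej}
e_j=\frac t{kn}+O(1/q),\qquad q\,p(e_j)=O(\epsilon),\qquad w(e_j)>0,\qquad w(g_j)>0.
\end{equation}
The first estimate has the following consequence.
\begin{itemize}
\item[(F)] Suppose that all coordinates of $u$ are at least $-1$, and that $w(u)$ is bounded above independently of $q$. Then the coordinates of $u$ are bounded, and so $u=\lambda t+O(1/q)$ with $\lambda\ge-1$ bounded.
\end{itemize}

\subsection{Growing the Tiles}

A system of \emph{seeds} is a family of non-empty finite connected sets $\Sigma_\omega\subset\Z^n$ such that $\Sigma_{\omega+m}=\Sigma_\omega+m$, the set $p(\Sigma_\omega)$ lies within $O(\epsilon)$ of $D^*_\omega$, and
\begin{equation}\label{eq:seed}
x\in\Sigma_{\omega'},\quad y\in\Sigma_\omega,\quad x\le y\quad\Longrightarrow\quad w(\omega')\le w(\omega).
\end{equation}
The next lemma is the passage to standard monomials for the weight $w$, as in~\cite{Nak,CMT2}, applied to the module generated by the seeds.

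\begin{lemma}\label{lem:grow}
A system of seeds extends to an equivariant partition of $\Z^n$ into finite connected sets $B_\omega\supset\Sigma_\omega$ which satisfies \textup{(b)}.
\end{lemma}
\begin{proof}
For $y\in\Z^n$, consider the $\omega$ for which some point of $\Sigma_\omega$ is $\le y$. There are such $\omega$, because one can subtract multiples of $t$. Only finitely many have $w(\omega)$ above a given bound, because all $w(e_j)$ are positive. Let $h(y)$ be the one with largest $w$, and put $B_\omega=h^{-1}(\omega)$. The map $h$ is equivariant, $w\circ h$ is non-decreasing, and $\Sigma_\omega\subset B_\omega$ by \eqref{eq:seed}.

Let $y\in B_\omega$, and choose $x\in\Sigma_\omega$ with $x\le y$. By monotonicity $h=\omega$ on the whole box between $x$ and $y$, so $B_\omega$ is connected. Moreover $y_j-x_j<q$ for each $j$. Otherwise $x+g_j\le y$, which is impossible since $w(\omega+g_j)>w(\omega)$. So $B_\omega$ is finite, and by \eqref{eq:ej} the set $p(B_\omega)$ lies within $O(\epsilon)$ of $D^*_\omega$.

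Suppose that $y+e_i\in B_{\omega'}$ with $\omega'\ne\omega$. Then $\dist(D^*_\omega,D^*_{\omega'})=O(\epsilon)$. From $y\le y+e_i\le y+t$ one gets $0<w(\omega')-w(\omega)\le w(t)$. Now \eqref{eq:dist} gives (b), provided $\epsilon$ is small enough.
\end{proof}

It remains to find seeds which satisfy (a). They will be obtained by rounding a periodic piecewise linear graph $W\subset M_\R$ which does not depend on $q$. Write $[x]\in\Z^n$ for the coordinatewise integer part of $x+\theta$, where $\theta\in[0,1)^n$ is generic. Then, as $x$ moves along $W$, the point $[x]$ changes by one arrow at a time. Also $p([x])=p(x)+O(1/q)$. If $[x]\le[y]$, all coordinates of $y-x$ are greater than $-1$.

\subsection{Seeds in Any Dimension}

There are finitely many orbits of pairs with
$$\dist(D^*_\omega,D^*_{\omega'})\le1,\qquad 0<w(\omega')-w(\omega)\le w(t).$$
Choose $k$ so that $w(t)/k$ is less than all these differences $w(\omega')-w(\omega)$. Put
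$$W_\omega=D^*_\omega+\frac{w(\omega)}{w(t)}\,t,\qquad W=\bigcup_\omega W_\omega,\qquad \Sigma_\omega=[W_\omega].$$
If $(\omega,\omega')\in A$, there are $x\in W_\omega$ and $\lambda>0$ with $x+\lambda t\in W_{\omega'}$. This gives (a).

Suppose that \eqref{eq:seed} fails. Then there are $x\in W_{\omega'}$ and $y\in W_\omega$ with $[x]\le[y]$ and $w(\omega')>w(\omega)$. It follows that
$$0<w(\omega')-w(\omega)=w(x-y)<w(\one)=w(t)/k.$$
By (F), $p(y-x)=O(1/q)$, so $\dist(D^*_\omega,D^*_{\omega'})\le1$ for large $q$. This contradicts the choice of $k$, and proves the first part of the theorem.

\subsection{Seeds for $k=1$}

Let $n\ge4$ and $k=1$, so that $t=\one$.

\subsubsection{The graph}
Let $M$ act on $H$ through $p$. Choose an equivariant piecewise linear map $\phi\colon\cG\to H$ which sends each $\omega$ and its half-edges into $D^*_\omega$. Apply Lemma~\ref{lem:gp} to the action of $M/\Z t$. After moving $\phi$ by less than $\epsilon$, it becomes injective on $\cG/\Z t$. Extend $w$ linearly along the edges of $\cG$. Then $z\mapsto\phi(z)+\frac{w(z)}{w(t)}t$ embeds $\cG$ as a closed periodic graph $W\subset M_\R$, and
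\begin{equation}\label{eq:W}
x,y\in W,\quad y-x\in\R t\quad\Longrightarrow\quad y-x\in\Z t.
\end{equation}
Since $W/M$ is compact, sufficiently close points of $W$ lie on the same straight segment or on adjacent ones. Their difference then lies in a finite union $\mathcal C$ of closed cones, each spanned by at most two directions of segments. By \eqref{eq:W}, $t\notin\mathcal C$.

\subsubsection{The cuts}
On each edge $(\omega,\omega')\in A$ choose, equivariantly, a very short straight segment $I$ next to the midpoint. Orient it towards $\omega'$, and let $u$ be the vector along its middle third. By \eqref{eq:W}, $u\notin\R t$. So (F), applied to $-u$, shows that for large $q$ some coordinate $u_i$ exceeds $1$. Cut $I$ at a point of its middle third where the $i$-th coordinate of $[x]$ increases, and do this equivariantly.

Removing the cut points divides $W$ into connected pieces $W_\omega$, one for each vertex. The set $p(W_\omega)$ lies within $O(\epsilon)$ of $D^*_\omega$. Put $\Sigma_\omega=[W_\omega]$. The two sides of a cut give an arrow from $\Sigma_\omega$ to $\Sigma_{\omega'}$, which is the stronger form of (a).

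\subsubsection{Verification of \eqref{eq:seed}}
Suppose that for infinitely many $q$ there are $x\in W_{\omega'}$ and $y\in W_\omega$ with $[x]\le[y]$ and $w(\omega')>w(\omega)$. After a translation, $\omega\in\Omega_0$. Then $y$ is bounded and $w(x)$ is bounded below, so (F) applies to $y-x$. Pass to a subsequence along which $x$ and $y$ converge. By \eqref{eq:W}, $y-x\to jt$ for some integer $j\ge-1$.

Suppose $j=-1$. Then $y$ and $x-t$ are close points of $W$, so $y-x+t\in\mathcal C$. All coordinates of this vector are positive, so by \eqref{eq:ej} its direction tends to that of $t$. This is impossible, as $\mathcal C$ is closed.

Hence $j\ge0$. The points $y\in W_\omega$ and $x+jt\in W_{\omega'+jt}$ are close, and $w(\omega)<w(\omega'+jt)$. They must therefore lie on one of the segments $I$, with $y$ before the cut and $x+jt$ after it. In particular $(\omega,\omega'+jt)\in A$. So $w(\omega'+jt)-w(\omega)<w(t)$, which forces $j=0$. But then the choice of the cut gives $[x]_i>[y]_i$, a contradiction.

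This completes the proof of Theorem~\ref{thm:tile}.\qed

\section{Excluded Singularities}\label{sec:excl}

\begin{thm}\label{thm:excl}
Let $S_N=\{x\in\N^3:N\mid x_1+x_2+x_3\}$. If $N$ is sufficiently large, there is no spanning tree $T$ in the McKay quiver of a finite abelian subgroup of $\GL(3)$ with $S(T)\cong S_N$.
\end{thm}

By Lemma~\ref{lem:cover}, this gives Theorem~C(2). The obstruction is that a large triangle is far from being centrally symmetric. This test case was suggested by the work of Einabadi~\cite{Ein}, where limits of conjugates of torus translations are used to produce centrally symmetric shapes.

\subsection{The Shadow}

Suppose that $S=S(T)\cong S_N$, and grade $\Pi$ by $(x_1+x_2+x_3)/N$ through this isomorphism. Let $L\subset\Pi$ be the part of degree zero. Lift $T$ to a tree with vertex set $B\subset\Z^3$. Let $\mathcal B$ be the union of the open cubes $b+(0,1)^3$, for $b\in B$, and of the open squares between adjacent ones. Its image $O$ under $p\colon\R^3\to\R^3/\R\one$ is open and connected.

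If $O$ meets $O+p(m)$, then a point of $B$ is comparable with a point of $B+m$. So $m\in\pm S$ by Lemma~\ref{lem:jumps}. If $m\in S$ has degree one, it is indecomposable and hence a jump. Then $\mathcal B$ and $\mathcal B+m$ contain adjacent cubes, so $O$ meets $O+p(m)$.

In particular $p$ embeds $L$ as a lattice. Use this to identify the plane with $L_\R=\{x_1+x_2+x_3=0\}$, with the maximum norm. Call a compact connected polyhedron in the plane \emph{simple} if it is disjoint from its translates by $L\setminus0$. Choose a closed polygonal disc $D\subset O$ which meets $D+p(m)$ for every $m\in S$ of degree one. It is simple. For compact $K$, put
$$\Delta(K)=\{\lambda\in L:K\cap(D+\lambda)\ne\emptyset\}.$$
Fix $s\in S$ of degree one, and let $\tau=p(s)$. Then
\begin{equation}\label{eq:Theta}
\Delta(D-\tau)=\Theta,\qquad\Delta(D+\tau)=-\Theta,
\end{equation}
where $\Theta=\{\lambda\in L:s+\lambda\in S\}$ is the set of lattice points of a triangle of side $N$. It will be shown that no simple disc satisfies \eqref{eq:Theta} when $N$ is large.

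\subsection{Crossing}

Say that finite sets $\Delta,\Delta'\subset L$ \emph{cross} if there are linear forms $\xi_1,\dots,\xi_4$, in cyclic order, such that $\max_\Delta\xi_i-\max_{\Delta'}\xi_i$ is alternately positive and negative.

\begin{lemma}\label{lem:cross}
If $K$ and $K'$ are simple and $\Delta(K)$ crosses $\Delta(K')$, then $K$ meets $K'$.
\end{lemma}
\begin{proof}
After a small perturbation, the $\xi_i$ are maximised at four distinct vertices $\lambda_1,\dots,\lambda_4$ of the convex hull of $\Delta(K)\cup\Delta(K')$, in cyclic order. Here $\lambda_1,\lambda_3\in\Delta(K)\setminus\Delta(K')$ and $\lambda_2,\lambda_4\in\Delta(K')\setminus\Delta(K)$. Take polygonal arcs $\alpha\subset K$ from $D+\lambda_1$ to $D+\lambda_3$, and $\beta\subset K'$ from $D+\lambda_2$ to $D+\lambda_4$. Their intersection number is unchanged by homotopies in which the ends of each path stay off the other.

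Shrink each $D+\lambda$ to the point $\lambda$, by an equivariant deformation of the plane which consists of homeomorphisms until the last moment and then collapses only these discs. Now $\alpha$ consists of pieces which join points of $\Delta(K)$. Each piece projects to a simple loop in $L_\R/L$ based at $0$. By the classification of arcs on the once-marked torus (see~\cite{FM}), such a piece can be contracted to a point or straightened to a segment without passing over another lattice point. Do the same for $\beta$. The resulting paths lie in the convex hull and join alternating vertices, so their intersection number is $\pm1$.
\end{proof}

For a finite non-empty $\Delta\subset L$, let $u_i$ and $U_i$ be the minimum and maximum of $x_i$ on $\Delta$. Put
$$\sigma=-(u_1+u_2+u_3),\qquad\df_i=\sigma-(U_i-u_i),\qquad\df(\Delta)=\max_i\df_i.$$
The set $\Delta$ lies in the triangle $\{x_i\ge u_i\}$ of side $\sigma$, and comes within distance $\df_i$ of its $i$-th corner. Both $\sigma(\Delta)$ and $\sigma(-\Delta)$ are at least $\diam\Delta$. Their sum is $\sum_i(U_i-u_i)$, which is also the sum of the six numbers $\df_i(\pm\Delta)$. Hence
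\begin{equation}\label{eq:def}
\diam\Delta\le\sigma(\Delta)\le2\diam\Delta,\qquad\max_\pm\df(\pm\Delta)\ge\tfrac13\diam\Delta.
\end{equation}

\begin{lemma}\label{lem:corner}
If $\sigma(\Delta')\ge\sigma(\Delta)$ and $\df(\Delta)\ge\df(\Delta')+3$, then some $L$-translate of $\Delta'$ crosses $\Delta$.
\end{lemma}
\begin{proof}
Suppose that $\df(\Delta)=\df_1$. Translate $\Delta'$ so that $u_i'=u_i+1$ for $i=2,3$. Then
$$u_1'=u_1+\sigma-\sigma'-2<u_1,\qquad U_1'=U_1+\df_1-\df_1'-2>U_1.$$
Use the forms $x_1,-x_3,-x_1,-x_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:excl}}

\subsubsection{Arcs in $D-\tau$}
Every polygonal arc $K\subset D-\tau$ with $\Delta(K)\neq\emptyset$ has $\df(\Delta(K))\le2$. Otherwise some $\Theta+\lambda$ crosses $\Delta(K)$, by Lemma~\ref{lem:corner}. Here $\lambda\ne0$, since $\Delta(K)\subset\Theta$. Lemma~\ref{lem:cross} would then show that $D-\tau$ is not simple.

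Apply this to the part of an arc between two consecutive discs $D+\lambda$ and $D+\lambda'$ which it meets. A set of two points is a translate of its negative, so \eqref{eq:def} gives $|\lambda-\lambda'|\le6$. Every point of $\Theta$ is at distance at least $N/2$ from some other. Thus for each $\mu\in\Theta$ and each $R\le N/2$ there is an arc $K_\mu\subset D-\tau$ with
\begin{equation}\label{eq:K}
\mu\in\Delta(K_\mu),\qquad R\le\diam\Delta(K_\mu)\le R+6,\qquad\df(\Delta(K_\mu))\le2.
\end{equation}

\subsubsection{A shortest segment}
Fix a direction which is irrational with respect to $L$. Among the closed segments in this direction with $\diam\Delta(J)\ge15$, let $J$ be a shortest one. It exists by compactness of the torus, and it is simple. If $J'$ is any translate of $J$ in the plane, minimality shows that $\Delta(J')$ consists of a set of diameter less than $15$ and at most one further point. In particular
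\begin{equation}\label{eq:few}
\#\Delta(J+\tau)\le15^2+1.
\end{equation}
Replacing $(D,J)$ by $(-D,-J)$ preserves \eqref{eq:Theta}. So by \eqref{eq:def} one may assume that $\df(\Delta(J))\ge5$.

\subsubsection{The contradiction}
Fix large absolute constants $R_1$ and $R_2$, with $R_2$ much larger than $R_1$, and let $N\ge4R_2$. There are two cases.

Suppose that $\diam\Delta(J)\le R_2$. Take $R=2R_2$ in \eqref{eq:K}. By \eqref{eq:def} and Lemma~\ref{lem:corner}, a translate $\Delta(K_\mu)+\lambda_\mu$ crosses $\Delta(J)$.

Suppose that $\diam\Delta(J)>R_2$. Then $\Delta(J)$ lies within distance $15$ of a segment which joins two of its points and is longer than $R_2-15$. Take $R=R_1$. For large $R_1$, \eqref{eq:K} implies that the convex hull of $\Delta(K_\mu)$ contains a ball of radius $20$. Choose $\lambda_\mu\in L$ which moves the centre of this ball to within distance $1$ of the midpoint of the segment. Then $\Delta(K_\mu)+\lambda_\mu$ extends further than $\Delta(J)$ on both sides of the segment, and $\Delta(J)$ extends further at both ends. So again the two sets cross.

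In either case the points $\mu+\lambda_\mu$, for $\mu\in\Theta$, lie in a single ball whose radius is bounded by an absolute constant. By Lemma~\ref{lem:cross}, $J$ meets $K_\mu+\lambda_\mu\subset D-\tau+\lambda_\mu$. That is, $\lambda_\mu\in\Delta(J+\tau)$. By \eqref{eq:few}, $\#\Theta$ is therefore bounded by an absolute constant. Since $\#\Theta=\binom{N+2}2$, so is $N$.\qed

\section{Example: the Action $\frac1{48}(1,5,13)$}\label{sec:ex}

This example shows that $\zeta$ must be generic in Theorem~\ref{thm:normal} when $n=3$. The vertices of the quiver are the residues modulo $48$, and the arrows add $1$, $5$ or $13$. Let
$$\zeta(v)=\begin{cases}-1&\text{if }v\equiv0\ (\mathrm{mod}\ 12)\text{ or }v\equiv2\ (\mathrm{mod}\ 8),\\ \phantom{-}1&\text{if }v\equiv1\ (\mathrm{mod}\ 12)\text{ or }v\equiv7\ (\mathrm{mod}\ 8),\\ \phantom{-}0&\text{otherwise.}\end{cases}$$
There are ten sources and ten sinks. The values of a flow in $F_{j\zeta}$ add up to at least $10j$, with equality exactly when it uses only arrows from a source to a sink. These arrows form two disjoint cycles. One has length $8$ and alternates between the weights $1$ and $13$. The other has length $12$ and alternates between the weights $5$ and $13$. The integral flows of total $10j$ therefore have the types
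$$j(4,6,0)+x(-4,0,4)+y(0,-6,6),\qquad x,y\in\{0,1,\dots,j\}.$$

Let $T$ be the support of the flow with $j=1$ and $x=y=0$. The elements of $S(T)$ with coordinate sum zero form the semigroup
$$\N(-4,0,4)+\N(0,-6,6).$$
The vector $m=(-2,-3,5)$ lies in $\Pi$, because $-2-15+65=48$. One has $2m\in S(T)$ but $m\notin S(T)$, so $Y_\zeta$ is not normal.

For $n\ge4$, Theorem~\ref{thm:univ} applied to any non-normal affine toric variety gives non-normal $Y_\zeta$ with $\zeta$ generic. This completes the proof of Theorem~B.

\end{document}
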